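\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\rto}{\dashrightarrow}

\begin{document}

\title[Hodge numbers of uniruled manifolds]
{Universal inequalities for Hodge numbers of uniruled manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The construction problem for Hodge numbers asks which arrays $(h^{p,q})$ come from complex projective manifolds: see Simpson's survey \cite{Si04}. In dimension $n$, Hodge theory imposes the symmetries $h^{p,q}=h^{q,p}=h^{n-p,n-q}$ and the Lefschetz inequalities
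\[
l^{p,q}:=h^{p,q}-h^{p-1,q-1}\ge 0\qquad\text{for }p+q\le n.
\]
There are no further linear relations, by Kotschick and Schreieder \cite{KS13}, and no further congruences, by Paulsen and Schreieder \cite{PS19}. There are, however, further inequalities. Every surface has $h^{1,1}>h^{2,0}$, as a consequence of the Bogomolov--Miyaoka--Yau inequality, and it was suggested in \cite{Si04} that the inner Hodge numbers might dominate the outer ones in general.

Schreieder \cite{Sch15} showed that this is not so. In dimension at least three, no Hodge number dominates another one unless Hodge theory forces it to. He also realized a large class of Hodge diamonds below the middle row, and he left open the problem of finding all universal inequalities among Hodge numbers in a fixed dimension. His examples with prescribed numbers below the middle row are general complete intersections of ample divisors. This method gives no control over rational curves, and it leaves untouched the same problem for uniruled manifolds. We shall see that for these a new inequality appears, in every dimension and as far below the middle row as one likes.

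This paper makes three contributions.
\begin{enumerate}
\item We determine all universal linear inequalities among $h^{2,0}$, $h^{1,1}$ and $h^{3,1}$ for uniruled manifolds of any given dimension $n\ge4$. Exactly one of the generators is not a consequence of Hodge theory.
\item We show that the Hodge numbers $h^{p,1}$ of a uniruled manifold are bounded below by those of a smooth minimal model of its rational quotient, although the quotient map is only a rational map.
\item If the rational quotient is a surface, we find the smallest possible Hodge diamond. As a result, the Hodge-theoretic form of the Bogomolov--Miyaoka--Yau inequality survives in every dimension.
\end{enumerate}
We do not solve Schreieder's problem for arbitrary manifolds. Our results concern the uniruled ones, and the remaining case is discussed in \S\ref{sec:conj}.

We work over $\CC$, and a \emph{manifold} is a smooth connected projective variety. The main result is

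\begin{theorem}\label{thm:main}
Every uniruled manifold $X$ satisfies
\begin{equation}\label{eq:main}
h^{1,1}(X)+h^{3,1}(X)\ \ge\ 2\,h^{2,0}(X)+1.
\end{equation}
For each $n\ge4$, every affine linear inequality in $h^{2,0},h^{1,1},h^{3,1}$ which holds for all uniruled manifolds of dimension $n$ is a consequence of \eqref{eq:main} and of
\[
h^{2,0}\ge0,\qquad h^{1,1}\ge1,\qquad h^{3,1}\ge h^{2,0}.
\]
\end{theorem}

To state the finer results, let $X$ be uniruled of dimension $n$ and let $d<n$ be the dimension of its \emph{rational quotient}, that is, of the base of its maximal rationally connected fibration \cite{Ca92}, \cite{KMM92}. The rational quotient is defined up to birational equivalence.

\begin{theorem}\label{thm:layer}
Assume that the rational quotient of $X$ is birational to a manifold $Y$ with $K_Y$ nef. Then for all $p\ge1$,
\[
h^{p,1}(X)\ \ge\ h^{p,1}(Y)+h^{p-1,0}(Y)\ =\ h^{p,1}(Y\times\PP^{n-d}).
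\]
\end{theorem}

For $d=2$ such a model always exists, and we can control the entire diamond.

\begin{theorem}\label{thm:surface}
Assume $d=2$, and let $S$ be the minimal model of the rational quotient of $X$. Then
\begin{enumerate}
\item $l^{p,q}(X)\ge h^{p,q}(S)$ for $p+q\le n$, and hence $h^{p,q}(X)\ge h^{p,q}(S\times\PP^{n-2})$ for all $p,q$;
\item $h^{1,1}(X)\ge h^{2,0}(X)+h^{1,0}(X)+2$ and $h^{2,0}(X)\ge h^{1,0}(X)-1$.
\end{enumerate}
For each $n\ge3$, every affine linear inequality in $h^{1,0},h^{2,0},h^{1,1}$ which holds for all $n$-dimensional manifolds with $d=2$ is a consequence of \textup{(2)} and of $h^{1,0}\ge0$, $h^{2,0}\ge0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The theorem applies to every manifold of dimension at least three which is stably birational to a non-uniruled surface. For example, such a manifold has $b_2\ge23$ if it is stably birational to a K3 surface.
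\item Smoothness of $X$ is essential. Example~\ref{ex:running} gives uniruled varieties with quotient singularities which violate \eqref{eq:main} by an arbitrarily large amount. So \eqref{eq:main} cannot be deduced from the Hodge--Riemann relations and the mere presence of rational curves.
\item Uniruledness is essential as well: for $n\ge5$, Schreieder's examples violate \eqref{eq:main}, see \S\ref{sec:conj}.
\end{enumerate}
\end{remark}

In \S\ref{sec:setup} we fix notation, collect what we need about the rational quotient and introduce a running example. The geometric core is \S\ref{sec:submersion}, which concerns arbitrary dominant rational maps to a manifold with nef canonical class. The inequalities are proved in \S\ref{sec:hodge}, and in \S\ref{sec:complete} we show that the two lists are complete. We close in \S\ref{sec:conj} with a conjecture for manifolds which are not uniruled.

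The proof has three steps. The difficulty is that a divisor of $Y$ might not be dominated by any divisor of $X$, so that its class would be lost on pulling back. The first step, Proposition~\ref{prop:submersion} and Corollary~\ref{cor:sections}, rules this out: the map $X\rto Y$ has holomorphic local sections away from a subset of $Y$ of codimension two. In the second step, Proposition~\ref{prop:injective}, we represent a class in $H^1(Y,\Omega_Y^p)$ by a Cousin problem and use these sections to carry a solution from $X$ back to $Y$. This gives Theorem~\ref{thm:layer}. The third step distinguishes the values of $d$. For $d=2$ the number $h^{1,1}(X)$ is large by the Bogomolov--Miyaoka--Yau inequality, and for $d\ge3$ the number $h^{3,1}(X)$ is large by Proposition~\ref{prop:ample}, which needs no minimal model.

Some of the ingredients are well known. That a rationally connected fibration has a reduced component over each divisor is a standard consequence of the theorem of Graber, Harris and Starr \cite{GHS03}. The saturated line bundle in $\Omega^d_X$ attached to a fibration is the object of Campana's theory \cite{Ca04}. Our use of the negativity lemma follows the usual comparison of a minimal model with another birational model, as in \cite{Ko89}.

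\section{The setup: The rational quotient}\label{sec:setup}

\subsection{Resolutions}\label{subsec:res}
Let $f:X\rto B$ be a dominant rational map of manifolds, with $\dim X=n$ and $\dim B=d$. Its domain of definition is denoted by $U$. The complement of $U$ in $X$ has codimension at least two. We choose a manifold $\tilde X$ and morphisms
\[
\pi:\tilde X\to X,\qquad g:\tilde X\to B
\]
such that $\pi$ is birational, $\pi$ is an isomorphism over $U$, and $g=f\circ\pi$. We put
\[
f^*:=\pi_*\circ g^*:H^{p,q}(B)\to H^{p,q}(X).
\]
The map $\pi_*$ is induced by the push-forward of currents. Hence the restriction of $f^*\gamma$ to the analytic cohomology group $H^q(U,\Omega^p_U)$ is the ordinary pull-back of $\gamma$ under $f|_U$. For a holomorphic form $\beta$ on $B$, the form $f^*\beta$ is the extension to $X$ of $(f|_U)^*\beta$, and $\pi^*f^*\beta=g^*\beta$.

By \cite{Ca92} and \cite{KMM92}, each manifold $X$ has a maximal rationally connected fibration $f:X\rto B$. We may take for $B$ any smooth projective model of the base. There are dense Zariski open sets $X^\circ\subseteq U$ and $B^\circ\subseteq B$ such that $f:X^\circ\to B^\circ$ is smooth and proper with rationally connected fibres. The manifold $X$ is uniruled if and only if $d<n$. We need the following theorem.

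\begin{theorem}[\cite{GHS03}]\label{thm:GHS}
A proper morphism from a variety onto a smooth curve has a section if its general fibre is smooth and rationally connected. The base of a maximal rationally connected fibration is not uniruled.
\end{theorem}

For the rest of \S\ref{sec:setup}, $f$ is the maximal rationally connected fibration. Since $X^\circ$ is proper over $B^\circ$, the open set $\pi^{-1}(X^\circ)$ is also closed in the irreducible variety $g^{-1}(B^\circ)$. Therefore
\begin{equation}\label{eq:proper}
g^{-1}(B^\circ)=\pi^{-1}(X^\circ),\qquad (f|_U)^{-1}(B^\circ)=X^\circ .
\end{equation}

\subsection{Reduced components and holomorphic forms}

\begin{lemma}\label{lem:reduced}
There is a closed subset $Z\subset B$ of codimension at least two such that over each point of $B\setminus Z$ lies a point of $\tilde X$ at which $g$ is a submersion.
\end{lemma}

\begin{proof}
The image of the locus where $g$ is a submersion is Zariski open. So it suffices to show that this image meets every prime divisor $F\subset B$.

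Let $C\subseteq B$ be a general complete intersection curve; for $d=1$ take $C=B$. Then $C$ is smooth and meets $B^\circ$. It also meets $F$ transversally at a point $y$ which is not in the image of any component of $g^*F$ that fails to dominate $F$. Apply Theorem~\ref{thm:GHS} to the closure of $g^{-1}(C\cap B^\circ)$. We get a morphism $\sigma:C\to\tilde X$ such that $g\circ\sigma$ is the inclusion of $C$. The divisor $\sigma^*g^*F=F|_C$ has multiplicity one at $y$. As $\tilde X$ is smooth, a component $E$ of $g^*F$ through $\sigma(y)$ must have coefficient one. By the choice of $y$, it dominates $F$.

At a general point of $E$, the map $E\to F$ is a submersion by generic smoothness, and a local equation of $F$ pulls back to a local equation of $E$. Thus $g$ is a submersion there.
\end{proof}

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item For a Zariski open set $W\subseteq B^\circ$, each regular $p$-form on $f^{-1}(W)\subseteq X^\circ$ is the pull-back of a regular $p$-form on $W$.
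\item The map $f^*:H^{p,0}(B)\to H^{p,0}(X)$ is an isomorphism for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\Omega^p_{X^\circ}$ has a filtration with graded pieces $f^*\Omega^{p-j}_{B^\circ}\otimes\Omega^j_{X^\circ/B^\circ}$. A rationally connected manifold has no non-zero holomorphic forms of positive degree \cite{KMM92}. So only the piece with $j=0$ has a non-zero direct image, and this gives (1).

The map in (2) is clearly injective. A holomorphic $p$-form on $X$ is by (1) the pull-back of a rational form $\beta$ on $B$, and then $g^*\beta$ is holomorphic. By Lemma~\ref{lem:reduced}, $g$ has a holomorphic section near each point of $B\setminus Z$. Hence $\beta$ has no poles.
\end{proof}

\subsection{A running example}

\begin{example}\label{ex:running}
We use the curves and groups of \cite[\S3]{Sch15}. For $k\ge1$, let $C$ be the curve of genus $k$ given by $y^2=x^{2k+1}+1$. Let $\psi(x,y)=(\zeta x,y)$, where $\zeta$ is a primitive root of unity of order $2k+1$. The forms $\omega_j=x^{j-1}dx/y$, $1\le j\le k$, are a basis of $H^{1,0}(C)$, and $\psi^*\omega_j=\zeta^j\omega_j$.

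Let $G$ be the cyclic group generated by $(\psi,\psi^{-1})$, and put $\bar S_k=(C\times C)/G$. There are no invariants in $H^1(C\times C)$. The generator multiplies $\omega_i\boxtimes\omega_j$ by $\zeta^{i-j}$, and it multiplies $\omega_i\boxtimes\bar\omega_j$ by $\zeta^{i+j}\neq1$. The pure Hodge structure on the cohomology of $\bar S_k$ therefore has
\[
h^{1,0}=0,\qquad h^{2,0}=k,\qquad h^{1,1}=2 .
\]
For $n\ge3$, the variety $\bar S_k\times\PP^{n-2}$ is uniruled and has only quotient singularities. It has $h^{2,0}=h^{3,1}=k$ and $h^{1,1}=3$, so \eqref{eq:main} fails for it when $k\ge3$.

Next let $G$ act on an elliptic curve $E$ through translation by a point of order $2k+1$, as in the construction of bielliptic surfaces. Then
\[
T_k=(C\times C\times E)/G
\]
is a smooth threefold. It is not uniruled, because $C\times C\times E$ is an \'etale cover of it. Translations act trivially on cohomology, so $H^*(T_k)=H^*(\bar S_k)\otimes H^*(E)$, and
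\begin{equation}\label{eq:Tk}
h^{2,0}(T_k)=h^{3,1}(T_k)=k,\qquad h^{1,1}(T_k)=3 .
\end{equation}
\end{example}

\section{Rational maps to a minimal model}\label{sec:submersion}

In general a submersion point of $g$ need not descend to $X$. For instance, if $B$ is the blow-up of $X$ in a point, then $g$ may be taken to be the identity. The next proposition says that this cannot happen when $K_B$ is nef. It makes no assumption on the fibres.

We use the negativity lemma in the following form, see \cite[Lemma 3.39]{KM98}. If $\pi$ is a proper birational morphism of normal varieties and $D$ is a Cartier divisor such that $-D$ is $\pi$-nef and $\pi_*D$ is effective, then $D$ is effective.

\begin{proposition}\label{prop:submersion}
Let $f:X\rto Y$ be a dominant rational map of manifolds with $K_Y$ nef, and let $\pi$ and $g$ be as in \S\ref{subsec:res}. If $g$ is a submersion at $e\in\tilde X$, then $f$ is defined at $x=\pi(e)$ and is a submersion there.
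\end{proposition}

\begin{proof}
Let $d=\dim Y$. We may assume $d\ge1$. Let $\shL\subseteq\Omega^d_X$ be the saturated subsheaf of rank one which agrees with $f^*\omega_Y$ at the generic point. Let $\tilde\shL\subseteq\Omega^d_{\tilde X}$ be the saturation of $g^*\omega_Y$. Both sheaves are reflexive of rank one on a smooth variety, hence invertible. Pull-back of forms gives injections of $\pi^*\shL$ and of $g^*\omega_Y$ into $\tilde\shL$. Let $A$ and $R$ be their zero divisors, so that
\[
\tilde\shL=(\pi^*\shL)(A)=(g^*\omega_Y)(R),\qquad A\ge0,\quad R\ge0 .
\]
The divisor $A$ is $\pi$-exceptional, because $\shL$ and $\tilde\shL$ agree where $\pi$ is an isomorphism. We have
\[
\shO_{\tilde X}(A-R)\cong g^*\omega_Y\otimes\pi^*\shL^{-1},
\]
and this line bundle is $\pi$-nef since $K_Y$ is nef. Moreover $\pi_*(R-A)=\pi_*R$ is effective. The negativity lemma gives
\begin{equation}\label{eq:AR}
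A\le R .
\end{equation}

Near $e$, the sheaf $g^*\omega_Y$ is a subbundle of $\Omega^d_{\tilde X}$. So $e$ is not in the support of $R$, and by \eqref{eq:AR} it is not in the support of $A$. Let $\theta$ be a generator of $\shL$ near $x$, viewed as a holomorphic $d$-form. Then $\pi^*\theta$ generates the subbundle $g^*\omega_Y$ near $e$. In particular $(\pi^*\theta)(e)\neq0$, and so $\theta(x)\ne0$.

On a dense open subset of its domain, $\theta$ is a non-zero multiple of the pull-back of a volume form under the submersion $f$. Decomposability is a closed condition, so $\theta$ is decomposable at all points near $x$. Thus $\ker\theta$ is a subbundle of $T_X$ of corank $d$ near $x$. It is involutive on a dense open set, hence involutive. By the theorem of Frobenius there is a germ of a holomorphic submersion
\[
t=(t_1,\dots,t_d):(X,x)\to(\CC^d,0)
\]
such that $\theta$ is a unit times $dt_1\wedge\dots\wedge dt_d$.

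Since $(\pi^*\theta)(e)\ne0$, the map $t\circ\pi$ is a submersion at $e$. Near $e$, its vertical tangent bundle is $\ker\pi^*\theta$, which is also the vertical tangent bundle of $g$. Hence there is a germ of a biholomorphism $\varphi:(\CC^d,0)\to(Y,g(e))$ with
\[
g=\varphi\circ t\circ\pi\qquad\text{near }e.
\]
Choose a connected open neighbourhood $N$ of $x$ on which $\varphi\circ t$ is defined. The set $\pi^{-1}(N)$ is connected, because $\pi$ is proper with connected fibres. By the identity theorem, the last equation holds on all of $\pi^{-1}(N)$. In particular $g$ is constant on $\pi^{-1}(x)$, so the graph of $f$ has a single point over $x$. By Zariski's main theorem, $f$ is defined at $x$. It agrees near $x$ with the submersion $\varphi\circ t$.
\end{proof}

\begin{corollary}\label{cor:sections}
Let $f:X\rto Y$ be the maximal rationally connected fibration of $X$, where $Y$ is a manifold with $K_Y$ nef. There is a closed subset $Z\subset Y$ of codimension at least two such that $f|_U:U\to Y$ has a holomorphic section near each point of $Y\setminus Z$.
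\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:reduced} with Proposition~\ref{prop:submersion}.
\end{proof}

\section{The Hodge numbers of a uniruled manifold}\label{sec:hodge}

In this section $X$ is a uniruled manifold of dimension $n$, and $f:X\rto B$ is its maximal rationally connected fibration. We put $r=n-d\ge1$. We fix a K\"ahler form $\omega$ on $X$ and denote its class by $h$.

\subsection{Splitting off the K\"ahler class}

\begin{lemma}\label{lem:split}
For every smooth projective model $B$ of the rational quotient and all $p\ge1$,
\[
h^{p,1}(X)\ \ge\ h^{p-1,0}(B)+\dim f^*H^{p,1}(B).
\]
\end{lemma}

\begin{proof}
Suppose $h\cup f^*\alpha=f^*\gamma$ with $\alpha\in H^{p-1,0}(B)$ and $\gamma\in H^{p,1}(B)$. It is enough to show that $\alpha=0$.

Let $W\subseteq B^\circ$ be a small ball. Since $H^1(W,\Omega_W^p)=0$, the class $f^*\gamma$ vanishes on $f^{-1}(W)\subseteq X^\circ$. So on this set we have $\omega\wedge f^*\alpha=\bar\partial\xi$ for a smooth form $\xi$ of type $(p,0)$, and hence
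\[
\omega^r\wedge f^*\alpha=\bar\partial(\omega^{r-1}\wedge\xi).
\]
We integrate along the fibres, which are compact of dimension $r$. This operation commutes with $\bar\partial$. It kills $\omega^{r-1}\wedge\xi$, whose antiholomorphic degree is $r-1$. It sends the left hand side to a positive multiple of $\alpha$. So $\alpha$ vanishes on $W$, and therefore on $B$.
\end{proof}

\subsection{Two lower bounds for the rank of $f^*$}
The first bound holds for every model.

\begin{proposition}\label{prop:ample}
For $1\le p\le d$ we have $\dim f^*H^{p,1}(B)\ge h^{p-1,0}(B)$. Consequently
\[
h^{p,1}(X)\ge2\,h^{p-1,0}(X).
\]
\end{proposition}

\begin{proof}
Fix a projective embedding of $B$, with hyperplane class $a$. We show that $\beta\mapsto f^*(a\cup\beta)$ is injective on $H^{p-1,0}(B)$.

Let $\beta\ne0$, and choose $b\in B^\circ$ with $\beta(b)\neq0$. Since $p-1\le d-1$, there is a hyperplane in $T_bB$ on which $\beta(b)$ does not vanish. Let $H$ be a hyperplane section through $b$ which is smooth at $b$ and has this tangent space. Put $D=\pi_*g^*H$, an effective divisor on $X$. As $g^*\beta=\pi^*f^*\beta$, the projection formula gives $f^*(a\cup\beta)=[D]\cup f^*\beta$. Hence
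\[
i^{(p-1)^2}\int_X f^*(a\cup\beta)\cup\overline{f^*\beta}\cup h^{n-p}
=\int_D i^{(p-1)^2}f^*\beta\wedge\overline{f^*\beta}\wedge\omega^{n-p}.
\]
The integrand on the right is non-negative on the smooth locus of each component of $D$, and it is positive at the points of $f^{-1}(b)$. So $f^*(a\cup\beta)\neq0$. The second assertion follows from Lemma~\ref{lem:split} and Lemma~\ref{lem:forms},\,(2).
\end{proof}

The second bound is the best possible one, and it needs minimality.

\begin{proposition}\label{prop:injective}
Assume that $B=Y$ is a manifold with $K_Y$ nef. Then $f^*:H^{p,1}(Y)\to H^{p,1}(X)$ is injective for all $p$.
\end{proposition}

\begin{proof}
We may assume $d\ge1$. Let $\gamma\in H^1(Y,\Omega^p_Y)$ satisfy $f^*\gamma=0$. Choose an effective ample divisor $P$ whose support contains $Y\setminus Y^\circ$. By Serre vanishing, $\gamma$ maps to zero in $H^1(Y,\Omega^p_Y(mP))$ for large $m$. So there are an open cover $(V_j)$ of $Y$ and meromorphic $p$-forms $\eta_j$ on $V_j$, with poles only along $P$, such that the differences $\eta_j-\eta_k$ are holomorphic and form a cocycle representing $\gamma$.

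In the rest of the proof, $f$ stands for the morphism $f|_U$. The cocycle $(f^*\eta_j-f^*\eta_k)$ represents the restriction of $f^*\gamma$ to $U$, which is zero. First \v Cech cohomology injects into sheaf cohomology, so this cocycle is a coboundary. In other words, there is a meromorphic $p$-form $\eta$ on $U$ such that
\begin{equation}\label{eq:cousin}
\eta-f^*\eta_j\quad\text{is holomorphic on }f^{-1}(V_j)\text{ for all }j.
\end{equation}
Since $X\setminus U$ has codimension at least two, $\eta$ extends meromorphically to $X$ by Levi's theorem. It is therefore a rational form. It is regular on $f^{-1}(Y\setminus P)$, which is contained in $X^\circ$ by \eqref{eq:proper}. By Lemma~\ref{lem:forms},\,(1), we have $\eta=f^*\eta_0$ for a rational $p$-form $\eta_0$ on $Y$ which is regular on $Y\setminus P$.

Let $Z$ be as in Corollary~\ref{cor:sections}. For $y\in V_j\setminus Z$, choose a holomorphic section $\sigma$ of $f$ near $y$. Away from $P$ we have
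\[
\eta_0-\eta_j=\sigma^*f^*(\eta_0-\eta_j)=\sigma^*(\eta-f^*\eta_j),
\]
and the right hand side is holomorphic near $y$ by \eqref{eq:cousin}. So the polar set of $\eta_0-\eta_j$ is contained in $Z$. It is then empty, because $Z$ has codimension at least two. Thus
\[
\eta_j-\eta_k=(\eta_j-\eta_0)-(\eta_k-\eta_0)
\]
is a coboundary of holomorphic forms, and $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Apply Lemma~\ref{lem:split} with $B=Y$ and use Proposition~\ref{prop:injective}. The equality in the statement is the K\"unneth formula.
\end{proof}

\begin{example}
We return to Example~\ref{ex:running}. Let $S_k$ be the minimal model of a resolution of $\bar S_k$. It has geometric genus $k$, so $h^{1,1}(S_k)\ge k+1$ by \eqref{eq:BMY} below. The general fibre of $T_k\rto S_k$ is an elliptic curve, and $h^{1,1}(T_k)=3$. Hence for $k\ge3$ the pull-back on $H^{1,1}$ is not injective, although $K_{S_k}$ is nef. Proposition~\ref{prop:submersion} still applies to this map, but Proposition~\ref{prop:injective} does not extend to elliptic fibres.
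\end{example}

\subsection{Quotients of dimension two}
Assume $d=2$. By Theorem~\ref{thm:GHS} the rational quotient is not uniruled, so it has a minimal model $S$ with $K_S$ nef. We take $B=S$. One Hodge number of $S$ is not yet accounted for.

\begin{lemma}\label{lem:22}
If $d=2$ and $n\ge4$, then $l^{2,2}(X)\ge1$.
\end{lemma}

\begin{proof}
Let $\phi\in H^{2,2}(X)$ be the class of a fibre of $X^\circ\to S^\circ$. It is real and non-zero, and $\phi^2=0$ because distinct fibres are disjoint. Suppose $l^{2,2}(X)=0$. By hard Lefschetz we then have $\phi=h\cup\epsilon$ for a real class $\epsilon$ of type $(1,1)$.

The form $Q(u,v)=\int_Xu\cup v\cup h^{n-2}$ on $H^{1,1}(X,\RR)$ has signature $(1,h^{1,1}-1)$. Let $H_1,H_2$ be general hyperplane sections of $S$, and put $D_j=\pi_*g^*H_j$. These two divisors have the same class $\delta$. They have no common component, and they meet along the fibres over $H_1\cap H_2$. So $Q(\delta,\delta)>0$. A general fibre is disjoint from $D_1$, so $\phi\cup\delta=0$. We get
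\[
Q(\epsilon,\delta)=\int_X\phi\cup\delta\cup h^{n-3}=0,\qquad
Q(\epsilon,\epsilon)=\int_X\phi^2\cup h^{n-4}=0 .
\]
Since $Q$ is negative definite on the orthogonal complement of $\delta$, we have $\epsilon=0$. This contradicts $\phi\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface},\,\textup{(1)} and \textup{(2)}]
For the first inequality in (1), we may assume $p\ge q$ by symmetry. For $p\ge3$ it is a Lefschetz inequality. For $p\le2$ it follows from Lemma~\ref{lem:forms},\,(2) if $q=0$, from Theorem~\ref{thm:layer} if $q=1$, and from Lemma~\ref{lem:22} if $q=2$. For $p+q\le n$ we deduce
\[
h^{p,q}(X)=\sum_{j\ge0}l^{p-j,q-j}(X)\ \ge\ \sum_{j=0}^{n-2}h^{p-j,q-j}(S)=h^{p,q}(S\times\PP^{n-2}).
\]
The case $p+q>n$ follows by Serre duality.

A surface with $K_S$ nef satisfies $0\le c_1^2\le3c_2$. In the case of general type this is the Bogomolov--Miyaoka--Yau inequality \cite{Mi77}, \cite{Ya77}. In the other cases $c_1^2=0\le c_2$ by the classification of surfaces \cite{BHPV04}. By Noether's formula, $\chi(\shO_S)\ge0$ and $c_2\ge3\chi(\shO_S)$. We substitute
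\[
\chi(\shO_S)=1-h^{1,0}+h^{2,0},\qquad c_2=2-4h^{1,0}+2h^{2,0}+h^{1,1}
\]
and obtain
\begin{equation}\label{eq:BMY}
h^{2,0}(S)\ge h^{1,0}(S)-1,\qquad h^{1,1}(S)\ge h^{2,0}(S)+h^{1,0}(S)+1 .
\end{equation}
The second inequality is an equality exactly when $c_1^2=3c_2$. Now (2) follows, because $h^{p,0}(X)=h^{p,0}(S)$ and $h^{1,1}(X)\ge h^{1,1}(S)+1$.
\end{proof}

\subsection{The main inequality}
We prove a slightly sharper form of \eqref{eq:main}.

\begin{theorem}\label{thm:trichotomy}
Let $X$ be a uniruled manifold whose rational quotient has dimension $d$.
\begin{enumerate}
\item If $d\le1$, then $h^{2,0}(X)=0$.
\item If $d=2$, then $h^{1,1}(X)\ge h^{2,0}(X)+2$ and $h^{3,1}(X)\ge h^{2,0}(X)$.
\item If $d\ge3$, then $h^{3,1}(X)\ge2\,h^{2,0}(X)$.
\end{enumerate}
In particular, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:forms},\,(2). Part (2) follows from Theorem~\ref{thm:surface},\,(2) and from Lemma~\ref{lem:split} with $p=3$. Part (3) is Proposition~\ref{prop:ample} with $p=3$. Since $h^{1,1}(X)\ge1$, each of the three cases gives \eqref{eq:main}.
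\end{proof}

\section{Completeness of the inequalities}\label{sec:complete}

It remains to prove the last assertions of Theorems~\ref{thm:main} and~\ref{thm:surface}. We say that a sequence $v_k$ in $\RR^3$ \emph{has direction} $w$ if $v_k/s_k\to w$ for some real numbers $s_k\to\infty$. If an affine linear function is non-negative on such a sequence, then its linear part is non-negative at $w$. So it suffices, for each of the two polyhedra cut out by our inequalities, to realize every vertex by a manifold and every generator of the recession cone as the direction of a sequence of manifolds.

\begin{lemma}\label{lem:ball}
There are surfaces of general type $M_k$ for which $(h^{1,0},h^{2,0},h^{1,1})$ has direction $(0,1,1)$.
\end{lemma}

\begin{proof}
By \cite{Bo63} there is a torsion-free cocompact lattice $\Gamma\subset\operatorname{PU}(2,1)$. It is residually finite, so it has a decreasing sequence of normal subgroups $\Gamma_k$ of finite index $s_k$ with trivial intersection. Let $M_k$ be the quotient of the complex two-ball by $\Gamma_k$. By the limit formula of DeGeorge and Wallach \cite{DW78}, $b_1(M_k)/s_k\to0$. On the other hand $\chi(\shO_{M_k})/s_k$ is a positive constant. As $c_1^2=3c_2$ for ball quotients, the second inequality in \eqref{eq:BMY} is an equality for $M_k$. The claim follows.
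\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
We use the coordinates
\[
(x,y,z)=(h^{2,0},\ h^{1,1}-1,\ h^{3,1}-h^{2,0}).
\]
The four inequalities define the cone $\{x,y,z\ge0,\ x\le y+z\}$. For a point of this cone we can write $x=x_1+x_2$ with $0\le x_1\le y$ and $0\le x_2\le z$. So the cone is generated by
\[
(0,1,0),\qquad(0,0,1),\qquad(1,1,0),\qquad(1,0,1).
\]
Its vertex is realized by $\PP^n$. The four generators are, in this order, the directions of the following sequences of uniruled $n$-folds.
\begin{enumerate}
\item The blow-up of $\PP^n$ in $k$ points, with $(x,y,z)=(0,k,0)$.
\item The blow-up of $\PP^n$ along a smooth surface of degree $k$ in a linear subspace $\PP^3$, with $(x,y,z)=\bigl(0,1,\binom{k-1}{3}\bigr)$.
\item The product $M_k\times\PP^{n-2}$, with $(x,y,z)=(h^{2,0}(M_k),h^{1,1}(M_k),0)$.
\item The product $T_k\times\PP^{n-3}$, with $(x,y,z)=(k,3,k)$ by \eqref{eq:Tk}.\qedhere
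\end{enumerate}
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:surface}]
In the coordinates $(u,v,w)=(h^{1,0},h^{2,0},h^{1,1})$, the polyhedron is
\[
\{u\ge0,\quad v\ge0,\quad v\ge u-1,\quad w\ge u+v+2\}.
\]
Its vertices are $(0,0,2)$ and $(1,0,3)$. Its recession cone is generated by $(0,0,1)$, $(0,1,1)$ and $(1,1,2)$. We realize all of these by products $S\times\PP^{n-2}$ with $S$ a surface which is not uniruled.

For the first vertex let $S$ be Mumford's surface \cite{Mu79}, which is of general type and has the Hodge numbers of $\PP^2$. For the second let $S$ be bielliptic. The direction $(0,0,1)$ is obtained by blowing up points on a fixed such surface, and $(0,1,1)$ is obtained from Lemma~\ref{lem:ball}. Finally, if $S$ is the product of an elliptic curve and a curve of genus $k\ge1$, then $(u,v,w)=(k+1,k,2k+3)$, which has direction $(1,1,2)$.
\end{proof}

\section{A conjecture for manifolds which are not uniruled}\label{sec:conj}

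By \cite[Theorem 3]{Sch15}, the Hodge numbers $h^{p,q}$ with $p+q<n$ of an $n$-dimensional manifold can be prescribed freely, subject to Hodge theory, provided that $l^{p,p}\ge p(n^2-2n+5)/4$ for $p<n/2$ and that $h^{p,0}$ is non-zero for at most one $p$ with $0<p<n$. Let $n\ge5$. Fix the numbers $l^{p,p}$, take $l^{2,0}=l^{0,2}=k$, and let all other $l^{p,q}$ with $p+q<n$ vanish. The resulting manifolds have $h^{2,0}=h^{3,1}=k$, while $h^{1,1}$ does not depend on $k$. So \eqref{eq:main} fails for large $k$. Theorem~\ref{thm:main} shows that no uniruled manifold has these Hodge numbers, whatever construction one uses.

These examples say nothing about the middle row of the Hodge diamond. We expect that an inequality of the same kind holds for all manifolds once that row is included.

\begin{conjecture}
For each $n\ge4$ there is a constant $c_n$ such that every manifold of dimension $n$ satisfies
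\[
h^{2,0}\ \le\ c_n\sum_{\substack{p+q\le n\\ (p,q)\neq(2,0),(0,2)}}l^{p,q}.
\]
\end{conjecture}

Since \eqref{eq:main} can be written as $h^{2,0}\le l^{1,1}+l^{3,1}$, the conjecture holds for uniruled manifolds with $c_n=1$. We have no proof for the other manifolds.

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV04} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[Bo63]{Bo63} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[Ca92]{Ca92} F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 539--545.

\bibitem[Ca04]{Ca04} F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem[DW78]{DW78} D.~DeGeorge, N.~Wallach, \emph{Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$}, Ann. of Math. \textbf{107} (1978), 133--150.

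\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[Ko89]{Ko89} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[KMM92]{KMM92} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KS13]{KS13} D.~Kotschick, S.~Schreieder, \emph{The Hodge ring of K\"ahler manifolds}, Compos. Math. \textbf{149} (2013), 637--657.

\bibitem[Mi77]{Mi77} Y.~Miyaoka, \emph{On the Chern numbers of surfaces of general type}, Invent. Math. \textbf{42} (1977), 225--237.

\bibitem[Mu79]{Mu79} D.~Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. \textbf{101} (1979), 233--244.

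\bibitem[PS19]{PS19} M.~Paulsen, S.~Schreieder, \emph{The construction problem for Hodge numbers modulo an integer}, Algebra Number Theory \textbf{13} (2019), 2427--2434; arXiv:1903.05430.

\bibitem[Sch15]{Sch15} S.~Schreieder, \emph{On the construction problem for Hodge numbers}, Geom. Topol. \textbf{19} (2015), 295--342; arXiv:1301.0478.

\bibitem[Si04]{Si04} C.~Simpson, \emph{The construction problem in K\"ahler geometry}, in: Different faces of geometry, Kluwer/Plenum, 2004, 365--402.

\bibitem[Ya77]{Ya77} S.-T.~Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
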